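\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Dirac quasinormal modes of rotating Chern-Simons black holes with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stationary black holes with torsion that solve Chern-Simons gravity
in every odd dimension. They include asymptotically AdS black holes with a
spherical horizon and an independent angular velocity in each plane of rotation.
The Dirac equation separates on the whole family, and the quasinormal frequencies
of each overtone are exactly the eigenvalues of a first-order problem on the base
manifold. This yields optimal upper and lower bounds on the damping, and mode
stability for all angular velocities $|\Omega_i|l<1$. For equal angular velocities
we obtain the complete spectrum in closed form, in any odd dimension and with no
expansion in the rotation or the torsion. We also answer a question of B\'ecar,
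Gonz\'alez and V\'asquez: with the metric held fixed, torsion can change the
imaginary part of the frequencies of a five-dimensional Chern-Simons black hole,
whether it rotates or not.
\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole returns to equilibrium through damped oscillations, its
quasinormal modes (QNMs) \cite{reviews}. The imaginary parts of the quasinormal
frequencies (QNFs) test the stability of the background and, in anti-de Sitter
(AdS) space, give the thermalization rates of the dual theory \cite{HH}. Exact
spectra are scarce. They are known for the BTZ black hole \cite{CL,BSS}, and for
some static black holes in higher dimensions, among them the massless topological
black holes \cite{LO} and those of Chern-Simons gravity \cite{OT,GPS}. With
rotation the problem is usually treated numerically, as for the Dirac field on the
five-dimensional Myers-Perry black hole with equal angular momenta \cite{BK}.

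Chern-Simons gravity \cite{Cham,TZ} allows torsion in vacuum. Canfora, Giacomini
and Troncoso found a static five-dimensional black hole with totally antisymmetric
torsion along an arbitrary base manifold \cite{CGT}. Static solutions with more
general torsion were later obtained in Chern-Simons supergravity \cite{GMMZ,AGLM}
and in Lovelock gravity \cite{CS}. Gallegos and G\"ursoy \cite{GG}, building on
\cite{BMT}, constructed five-dimensional black holes with torsion that are dual to
fluids with spin and vorticity on a flat boundary. Rotating Chern-Simons black
holes with a spherical horizon and no torsion were found by Brihaye and Radu
\cite{BR}, numerically and for slow rotation. In four dimensions, Dirac fields on
a slowly rotating black hole with torsion have been studied in \cite{BG}.

The closest work to ours is that of B\'ecar, Gonz\'alez and V\'asquez \cite{BGV}.
They calculated the Dirac QNFs of the static Chern-Simons black holes, of the
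solution of \cite{CGT}, and of the static BTZ black hole with torsion. In five
dimensions the torsion shifted only the real part of the frequencies, and they
asked whether a more general torsion could also affect the imaginary part.

Our aim is to remove the restriction to static backgrounds, to allow torsion in
every odd dimension, and to answer that question. The main results are the exact
quantization condition (\ref{main}), the bounds (\ref{strip}), and the explicit
frequencies (\ref{single}) and (\ref{double}). We are not aware of an earlier
closed form for the complete Dirac spectrum of a rotating, asymptotically AdS
black hole with a spherical horizon above three dimensions.

Section II presents the backgrounds and verifies the field equations. Section III
derives the quantization condition and the stability bounds. In Sec.~IV we solve
this condition for equal angular velocities and determine the effect of torsion on
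the damping. Section V contains our conclusions.

\section{Rotating Chern-Simons black holes with torsion}

In $d=2k+1$ dimensions the Chern-Simons action for the vielbein $e^a$ and an
independent spin connection $\omega^{ab}$ is
\begin{equation}
I=\kappa\int\sum_{q=0}^{k}\frac{l^{2(q-k)}}{d-2q}\binom{k}{q}
\epsilon_{a_1\dots a_d}R^{a_1a_2}\cdots R^{a_{2q-1}a_{2q}}
e^{a_{2q+1}}\cdots e^{a_d}~,
\end{equation}
where $l$ is the AdS radius, the signature is $(-,+,\dots,+)$, and wedge products
are understood. With $F^{ab}=R^{ab}+e^ae^b/l^2$ and $T^a=de^a+\omega^a{}_be^b$,
the field equations are \cite{TZ}
\begin{equation}\label{eom}
\epsilon_{aa_1\dots a_{2k}}F^{a_1a_2}\cdots F^{a_{2k-1}a_{2k}}=0~,\qquad
\epsilon_{aba_1\dots a_{2k-1}}F^{a_1a_2}\cdots F^{a_{2k-3}a_{2k-2}}T^{a_{2k-1}}=0~.
\end{equation}

Let $\Sigma$ be a closed Riemannian spin manifold of dimension $d-2$, with metric
$d\sigma^2$, vielbein $\tilde e^m$ and Levi-Civita connection $\tilde\omega^{mn}$.
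Choose any smooth contorsion $K^{mn}=K^{mn}{}_p\,\tilde e^p$ and any smooth 1-form
$A=A_m\tilde e^m$ on $\Sigma$. For $\mu>0$ define
\begin{equation}
f^2=\frac{r^2}{l^2}-\mu~,\qquad \theta=dt+lA~,
\end{equation}
and take
\begin{align}
&e^0=f\theta~,\qquad e^1=\frac{dr}{f}~,\qquad e^m=r\tilde e^m~,\notag\\
&\omega^{01}=\frac{r}{l^2}\theta~,\qquad\omega^{0m}=0~,\qquad
\omega^{m1}=f\tilde e^m~,\qquad\omega^{mn}=\tilde\omega^{mn}+K^{mn}~.\label{sol}
\end{align}
The metric is
\begin{equation}\label{metric}
ds^2=-f^2(dt+lA)^2+\frac{dr^2}{f^2}+r^2d\sigma^2~.
\end{equation}
Let $\Theta^m=K^m{}_n\tilde e^n$, and let $\hat R^{mn}$ be the curvature of
$\tilde\omega+K$ on $\Sigma$. Using $ff'=r/l^2$ we find
\begin{align}
&T^0=lf\,dA~,\qquad T^1=0~,\qquad T^m=r\Theta^m~,\notag\\
&F^{01}=\frac rl\,dA~,\qquad F^{0m}=0~,\qquad F^{m1}=f\Theta^m~,\qquad
F^{mn}=\hat R^{mn}+\mu\,\tilde e^m\tilde e^n~.\label{curv}
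\end{align}
None of these 2-forms contains $dt$ or $dr$. Hence the left-hand sides of
(\ref{eom}) are $2k$-forms along a manifold of dimension $2k-1$, and they vanish.
So (\ref{sol}) is a solution for every $d\sigma^2$, $A$ and $K$.

For $A=K=0$ this is the static Chern-Simons black hole \cite{static}. For $d=5$,
$A=0$ and $K_{mnp}=\delta\,\epsilon_{mnp}$ it is the solution of \cite{CGT}. When
$dA\neq0$ the torsion is not totally antisymmetric, so (\ref{sol}) is not one of
those solutions in other coordinates. Replacing $dt$ by a general timelike 1-form
is familiar from the fluid/gravity correspondence, which was applied to this
theory in \cite{GG}, and we claim no priority for the local form of (\ref{sol}) in
five dimensions.

The surface $r=r_+=l\sqrt\mu$ is a regular horizon. Put $dr_*=dr/f^2$,
$t_+=t+r_*$ and $\theta_+=dt_++lA$, and boost the frame so that $e^0\pm e^1$ is
multiplied by $f^{\mp1}$. Then
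\begin{equation}\label{boost}
e^0+e^1\to\theta_+~,\quad e^0-e^1\to f^2\theta_+-2dr~,\quad
\omega^{01}\to\frac{r}{l^2}\theta_+~,\quad
\omega^{m0}+\omega^{m1}\to\tilde e^m~,\quad
\omega^{m0}-\omega^{m1}\to-f^2\tilde e^m~.
\end{equation}
The new frame is nondegenerate at $r_+$, and both frame and connection are smooth
there. The horizon is generated by $\partial_t$, with surface gravity
$\sqrt\mu/l$. At infinity the frame components of (\ref{curv}) are $O(1/r)$, and
the conformal boundary metric is $-\theta^2+l^2d\sigma^2$. From now on we assume
\begin{equation}\label{v0}
v_0\equiv\max_\Sigma|A|<1~.
\end{equation}
Then $g^{tt}=-f^{-2}+l^2|A|^2/r^2<0$ for $r>r_+$, so the exterior has no closed
causal curves.

To obtain spherical black holes, write $d=2N+3$ and
$d\Omega^2=\sum_{i=1}^{N+1}(dy_i^2+y_i^2d\phi_i^2)$ with $\sum y_i^2=1$. Given
constants $|\Omega_i|l<1$, set
\begin{equation}\label{sphere}
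w=l\sum_i\Omega_iy_i^2d\phi_i~,\quad v^2=l^2\sum_i\Omega_i^2y_i^2~,\quad
A=-\frac{w}{1-v^2}~,\quad
d\sigma^2=\frac{d\Omega^2}{1-v^2}+\frac{w^2}{(1-v^2)^2}~.
\end{equation}
This is the Zermelo-Randers correspondence \cite{GHWW} for a rigid rotation. Since
$w$ has norm $|v|$ in the round metric, $A$ has norm $|v|$ in $d\sigma^2$, and
$v_0=l\max|\Omega_i|$. In the coordinates $\varphi_i=\phi_i+\Omega_it$ the metric
(\ref{metric}) becomes
\begin{equation}\label{rot}
ds^2=\frac{r^2}{1-v^2}\Big[-\frac{dt^2}{l^2}
+\sum_i(dy_i^2+y_i^2d\varphi_i^2)\Big]
+\frac{\mu}{(1-v^2)^2}\Big(dt-l^2\sum_i\Omega_iy_i^2d\varphi_i\Big)^2
+\frac{dr^2}{f^2}~.
\end{equation}
Its conformal boundary is the Einstein static universe, and its horizon rotates
relative to that frame with angular velocities $\Omega_i$.

\section{Fermionic quasinormal modes of $d$-dimensional rotating Chern-Simons black holes}

The Hermitian action of a minimally coupled Dirac field involves only the totally
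antisymmetric part of the connection \cite{Hehl}. Its field equation, which is the
one used in \cite{BGV}, can be written as
\begin{equation}\label{dirac}
\Big[\gamma^a\big(E_a+\tfrac12\,{\rm div}E_a\big)
+\tfrac14\,\omega_{bc}(E_a)\gamma^{abc}+m\Big]\psi=0~.
\end{equation}
Here $m$ is real, $E_a$ is the frame dual to $e^a$, and the divergence is that of
the metric. For (\ref{sol}),
\begin{equation}
E_0=\frac1f\partial_t~,\qquad E_1=f\partial_r~,\qquad
E_m=\frac1r\big(\tilde E_m-lA_m\partial_t\big)~,\qquad
\sqrt{-g}=r^{d-2}\sqrt{\sigma}~.
\end{equation}
Since $\omega^{01}\propto e^0$ and $\omega^{m1}\propto e^m$, only $\omega^{mn}$
contributes to the $\gamma^{abc}$ term. In particular $dA$ does not appear. The
torsion $T^0$ cancels the spin-rotation coupling of the Levi-Civita connection,
and this is why the equation separates.

We choose $\gamma^0=i\sigma^2\otimes1$, $\gamma^1=\sigma^1\otimes1$ and
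$\gamma^m=\sigma^3\otimes\tilde\gamma^m$, with Hermitian $\tilde\gamma^m$. With
$r=r_+\cosh\rho$ and $\psi=e^{-i\omega t}(fr^{d-2})^{-1/2}\Psi$,
Eq.~(\ref{dirac}) becomes
\begin{equation}\label{radial}
\partial_\rho\Psi+\Big[\frac{i\omega l\,\sigma^3}{\sqrt\mu\sinh\rho}
+\frac{\sigma^2\,\mathcal D_\omega}{\sqrt\mu\cosh\rho}+ml\,\sigma^1\Big]\Psi=0~,
\end{equation}
where the operators
\begin{equation}\label{base}
\mathcal D_\omega=\mathcal D+\omega l\mathcal A~,\qquad
\mathcal D=-i\tilde\gamma^m\tilde\nabla_m-\tfrac i4K_{mnp}\tilde\gamma^{mnp}~,
\qquad\mathcal A=A_m\tilde\gamma^m
\end{equation}
act on spinors on $\Sigma$. The operator $\mathcal D$ is elliptic and
self-adjoint, and $\mathcal A$ is Hermitian with $\mathcal A^2=|A|^2$.

A QNM is a nonzero smooth solution that satisfies two boundary conditions. First,
it extends smoothly to the future horizon. In the frame (\ref{boost}) the spinor
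is $f^{\sigma^3/2}\psi$, so this means that
\begin{equation}\label{bch}
e^{i\omega r_*}\Psi_1\quad\text{and}\quad e^{i\omega r_*}\Psi_2/f
\quad\text{are smooth at }r=r_+~,
\end{equation}
where $\Psi_{1,2}$ are the components with $\sigma^3=\pm1$. Second, for a fixed
sign $\varepsilon$ with $\varepsilon ml>-1/2$,
\begin{equation}\label{bci}
\lim_{r\to\infty}r^{-\varepsilon ml}(1-\varepsilon\sigma^1)\Psi=0
\quad\text{in }L^2(\Sigma)~.
\end{equation}
For $|ml|\geq1/2$ the sign is determined by $m$, and (\ref{bci}) removes the
non-normalizable solution. For $|ml|<1/2$ the two signs are the standard and
alternative quantizations. The vanishing-flux modes of \cite{BGV} correspond to
$\varepsilon=1$ for $ml>-1/2$ and to $\varepsilon=-1$ for $ml<-1/2$.

For complex $\omega$ the operator $\mathcal D_\omega$ need not be normal, so we
must show that separation of variables misses no frequency. We use the following
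consequence of Keldysh's theorem (\cite{GK}, Ch.~V, Sec.~10): the sum of a
self-adjoint first-order elliptic operator on a closed manifold and a bounded
operator has compact resolvent, and its generalized eigenvectors span a dense
subspace. Let $\Psi$ be a QNM. Applying this statement to
$\mathcal D_\omega^\dagger$ shows that $P_\xi\Psi\neq0$ for the spectral projector
$P_\xi$ of some eigenvalue $\xi$ of $\mathcal D_\omega$. This projector has finite
rank, so there is a largest $j\geq0$ with
$(\mathcal D_\omega-\xi)^jP_\xi\Psi\neq0$. That spinor takes values in
$\ker(\mathcal D_\omega-\xi)$ and still satisfies (\ref{radial}), (\ref{bch}) and
(\ref{bci}). It is therefore enough to consider $\Psi(\rho)\otimes\varsigma$ with
$\mathcal D_\omega\varsigma=\xi\varsigma$ and $\xi\in\mathbb C$.

The radial equation is now that of the static problem with a complex $\xi$, and we
solve it by the substitution of \cite{DD,BGV}. Take $\varepsilon=1$ and write
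$\varpi=\omega l/\sqrt\mu$, $X=\xi/\sqrt\mu$ and $M=ml$. Setting
$\Psi=e^{\rho\sigma^1/2}\Phi$ gives
\begin{equation}
\partial_\rho\Phi+\big[i\sigma^3(\varpi\coth\rho-X\tanh\rho)
+\sigma^2(X-\varpi)+\sigma^1(M+\tfrac12)\big]\Phi=0~.
\end{equation}
Now let $x=\tanh^2\rho$ and
$\Phi=x^\alpha(1-x)^\beta\,(u_1,\sqrt x\,u_2)^T$, with
\begin{equation}
\alpha=-\frac{i\varpi}{2}~,\quad\beta=-\frac M2-\frac14~,\quad
a=\frac12+\alpha+\beta-\frac{iX}{2}~,\quad b=\alpha+\beta+\frac{iX}{2}~,\quad
c=\frac12+2\alpha~.
\end{equation}
We obtain
\begin{equation}\label{usys}
(1-x)u_1'=b(u_1+u_2)~,\qquad x(1-x)u_2'+(c-ax)u_2=(a-c)u_1~.
\end{equation}
We have $e^{i\omega r_*}=[\tanh(\rho/2)]^{i\varpi}$, and the functions
$\cosh(\rho/2)$ and $x^{-1/2}\sinh(\rho/2)$ are smooth and nonzero at $x=0$. Thus
(\ref{bch}) says that $u_1$ and $u_2$ are smooth at $x=0$. At $x=1$ the exponents
of (\ref{usys}) are $0$ and $c-a-b=M+\frac12>0$. Every solution therefore has a
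limit there, and (\ref{bci}) says that $u_1(1)-u_2(1)=0$.

Because $x=0$ is a regular singular point, the smooth solutions are the power
series $u_1=\sum p_jx^j$, $u_2=\sum q_jx^j$ with
\begin{equation}\label{rec}
(j+1)p_{j+1}=(j+b)p_j+bq_j~,\qquad (j+c)q_j=(j-1+a)q_{j-1}+(a-c)p_j~,
\end{equation}
and $q_{-1}=0$. For all values of the parameters these relations are solved by
\begin{equation}\label{hyp}
u_1=\frac{{}_2F_1(a,b;c;x)}{\Gamma(c)}~,\qquad
u_2=(a-c)\frac{{}_2F_1(a,b+1;c+1;x)}{\Gamma(c+1)}~,
\end{equation}
where the quotients are understood as entire functions of $c$. Gauss's summation
formula gives
\begin{equation}\label{gauss}
u_1(1)-u_2(1)=\frac{2\,\Gamma(M+\frac12)}{\Gamma(c-a)\Gamma(c-b)}~.
\end{equation}

If $c\neq0,-1,-2,\dots$, then (\ref{hyp}) spans the smooth solutions, and a QNM
exists exactly when (\ref{gauss}) vanishes. The same criterion holds when $c=-j_0$
is a nonpositive integer. In that case $q_{j_0}$ is free, and the second relation
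in (\ref{rec}) at $j=j_0$ reads $Cp_0=0$, with $C=(a-c)(a)_{j_0}(b+1)_{j_0}$. If
$C\neq0$, the smooth solutions form a line, which is spanned by (\ref{hyp})
because there $q_{j_0}=C/j_0!$. If $C=0$, both (\ref{hyp}) and (\ref{gauss})
vanish. But then all solutions are smooth, and a nonzero combination satisfies the
single condition at infinity. (These are the pole-skipping points, see
\cite{CRV}.)

The zeros of (\ref{gauss}) occur when $c-a$ or $c-b$ is a nonpositive integer. The
two series combine into $\varpi=(-1)^nX-i(n+\frac12+M)$, with $n=0,1,2,\dots$ The
case $\varepsilon=-1$ follows from $\Psi\to\sigma^3\Psi$, which reverses the signs
of $M$ and $X$. Defining
\begin{equation}
s_n=\varepsilon(-1)^n~,\qquad
\lambda_n=\sqrt\mu\,\big(n+\tfrac12+\varepsilon ml\big)>0~,
\end{equation}
we have in both cases
\begin{equation}\label{cond}
\omega l=s_n\xi-i\lambda_n~.
\end{equation}
Here $\xi$ depends on $\omega$, but $\mathcal D_\omega$ is linear in $\omega$. We
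conclude that \emph{$\omega$ is a QNF if and only if, for some $n\geq0$, there is
a spinor $\varsigma\neq0$ on $\Sigma$ with}
\begin{equation}\label{main}
\big(s_n\mathcal D-i\lambda_n\big)\varsigma
=\omega l\,\big(1-s_n\mathcal A\big)\varsigma~.
\end{equation}

By (\ref{v0}), $G=1-s_n\mathcal A$ satisfies $0<1-v_0\leq G\leq1+v_0$. Keldysh's
theorem then applies to $G^{-1/2}(s_n\mathcal D-i\lambda_n)G^{-1/2}$, so each
overtone $n$ carries an infinite discrete set of QNFs. Taking the inner product of
(\ref{main}) with $\varsigma$, and using the self-adjointness of $\mathcal D$, we
get
$l\,{\rm Im}\,\omega=-\lambda_n\|\varsigma\|^2/\langle\varsigma,G\varsigma\rangle$.
Therefore \emph{every QNF of overtone $n$ satisfies}
\begin{equation}\label{strip}
\frac{\lambda_n}{1+v_0}\leq-l\,{\rm Im}\,\omega\leq\frac{\lambda_n}{1-v_0}~.
\end{equation}

All these black holes are thus mode stable under fermionic perturbations, with
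relaxation times at most $l(1+v_0)/\lambda_0$, whatever the base and its torsion.
For (\ref{rot}) this covers the whole range $|\Omega_i|l<1$, which is also the
range in which Kerr-AdS has no superradiance \cite{HR}. We show below that both
bounds are attained. For $A=0$, Eq.~(\ref{cond}) reproduces the frequencies of
\cite{BGV}, including the shift $\xi\to\xi+\frac32\delta$ for
$K_{mnp}=\delta\,\epsilon_{mnp}$. In that case (\ref{strip}) also shows that no
$r$-independent contorsion on the base can alter the damping, in any odd
dimension.

\section{Quasinormal frequencies for some black holes with torsion}

We first solve (\ref{main}) for equal angular velocities in any odd dimension.
Then we examine the damping in five dimensions, with and without rotation.

\subsection{Black holes with equal angular velocities}

Let $N\geq1$ and $\Omega_i=\Omega$ in (\ref{sphere}), and let $v=l\Omega$, now a
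constant of either sign. Write $d\Omega^2=d\bar s^2+\eta^2$, where
$\eta=\sum y_i^2d\phi_i$ and $d\bar s^2$ is the Fubini-Study metric of
$\mathbb{CP}^N$. Choose a vielbein $\bar e^B$ of $d\bar s^2$ with
$d\eta=J_{BC}\bar e^B\bar e^C$, where $J$ is antisymmetric with nonzero entries
$J_{12}=J_{34}=\dots=1$ above the diagonal. The base is a Berger sphere,
\begin{equation}
\tilde e^B=\frac{\bar e^B}{\sqrt{1-v^2}}~,\qquad
\tilde e^z=\frac{\eta}{1-v^2}~,\qquad A=-v\,\tilde e^z~.
\end{equation}
Since $d\tilde e^z=J_{BC}\tilde e^B\tilde e^C$, its Levi-Civita connection is
$\tilde\omega_{zB}=J_{BC}\tilde e^C$ and
$\tilde\omega_{BC}=\bar\omega_{BC}-J_{BC}\tilde e^z$. We give it the totally
antisymmetric, $U(N+1)$-invariant contorsion
\begin{equation}
K_{zBC}=\delta\,J_{BC}~,
\end{equation}
with $\delta$ constant. For $d=5$ this is $K_{mnp}=\delta\,\epsilon_{mnp}$.

The matrix $S=-\frac i4J_{BC}\tilde\gamma^{BC}$ has eigenvalues $N/2-j$ with
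$j=0,\dots,N$, and we call $j$ the degree. We use the representation in which
$\tilde\gamma^z=(-1)^j$. The terms with $J$ in $\tilde\omega$ contribute
$\tilde\gamma^zS$ to $\mathcal D$, and the contorsion contributes
$3\delta\,\tilde\gamma^zS$. Let $i\nu$ be the eigenvalue of the Lie derivative
along the Hopf vector $\sum\partial_{\phi_i}$. Then
\begin{equation}
\mathcal D_\omega=\sqrt{1-v^2}\,\bar D
+\tilde\gamma^z\big[(1-v^2)\nu-v\omega l+\tau S\big]~,\qquad\tau=1+3\delta~,
\end{equation}
where $\bar D=-i\tilde\gamma^B\bar\nabla_B$ is the horizontal Dirac operator of
the unit sphere. This splitting is standard for circle bundles
\cite{Hitchin,Bar,AB}. The frequency in the nonrotating frame at infinity is
$\hat\omega=\omega+\nu\Omega$, which has the same imaginary part as $\omega$. In
terms of it,
\begin{equation}\label{berger}
\mathcal D_\omega=\sqrt{1-v^2}\,\bar D
+\tilde\gamma^z\big(\nu-v\hat\omega l+\tau S\big)~.
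\end{equation}

Spinors of degree $j$ are tangential $(0,j)$-forms whose Hopf charge is shifted by
$(N+1)/2$, and $\bar D=\sqrt2(\bar\partial_b+\bar\partial_b^*)$. Folland's
decomposition of the $\bar\partial_b$ complex \cite{Folland} (see \cite{Bar} for
the spinorial computation) then states that the spinors on $S^{2N+1}$ are an
orthogonal sum of the following blocks, each of which occurs with finite nonzero
multiplicity.
\begin{itemize}
\item[(i)] One-dimensional blocks with $\bar D=0$, labelled by an integer
$p\geq0$. Either $j=0$ and $\nu=p+\frac{N+1}2$, or $j=N$ and
$\nu=-p-\frac{N+1}2$.
\item[(ii)] Two-dimensional blocks that pair the degrees $j$ and $j+1$, labelled
by integers $0\leq j\leq N-1$, $p\geq0$ and $q\geq1$. On them $\bar D$ is
off-diagonal, with
\begin{equation}\label{labels}
\bar D^2=Q^2\equiv4(q+j)(p+N-j)~,\qquad\nu=p-q-j+\frac{N+1}{2}~.
\end{equation}
\end{itemize}
As a check, for $v=\delta=0$ the blocks (ii) give the eigenvalues
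$\frac12(-1)^j\pm(p+q+N)$ of $\mathcal D$, as required for the round sphere.

The operator (\ref{berger}) and its adjoint preserve every block, so we can impose
(\ref{cond}) block by block. Write $s=(-1)^js_n$. On a block (i) the condition is
$\hat\omega l-v\nu+i\lambda_n=s(\nu-v\hat\omega l+\tau S)$, and hence
\begin{equation}\label{single}
\hat\omega l=s\nu+\frac{s\tau\,(N/2-j)-i\lambda_n}{1+sv}~.
\end{equation}
On a block (ii), define
\begin{equation}
\bar S=\frac{N-1}{2}-j~,\qquad Z=\frac{s\tau}{2}-i\lambda_n~.
\end{equation}
Then $\mathcal D_\omega-(-1)^j\tau/2$ is a traceless $2\times2$ matrix with
diagonal entries $\pm(\nu+\tau\bar S-v\hat\omega l)$, and (\ref{cond}) is
equivalent to
\begin{equation}\label{quad}
(\hat\omega l-v\nu-Z)^2=(\nu+\tau\bar S-v\hat\omega l)^2+(1-v^2)Q^2~.
\end{equation}
The two roots are
\begin{equation}\label{double}
\hat\omega l=\frac{Z-v\tau\bar S}{1-v^2}
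\pm\sqrt{\Big(\nu+\frac{\tau\bar S-vZ}{1-v^2}\Big)^2+4(q+j)(p+N-j)}~.
\end{equation}
\emph{Equations (\ref{single}) and (\ref{double}), with $n=0,1,2,\dots$, are the
complete Dirac quasinormal spectrum.}

The modes (\ref{single}) lie on the edges of the strip (\ref{strip}). For each $n$
either edge is reached by a choice of the sign of $v$, so the bounds are optimal.
The derivation of (\ref{single}) also applies for $N=0$, where $S=\bar D=0$ and
$\nu$ is the angular momentum. The metric (\ref{rot}) is then the rotating BTZ
black hole with $R_+=l\sqrt\mu/(1-v^2)$ and $R_-=vR_+$. For $\varepsilon=1$ we get
$\hat\omega=s\nu/l-i(R_+-sR_-)(n+\frac12+ml)/l^2$ with $s=(-1)^n$, which are the
frequencies of \cite{BSS}.

\subsection{Five-dimensional rotating black hole}

For $N=1$ we have $j=\bar S=0$ in (\ref{labels}), and $Q^2=L^2-\nu^2$ with
$L=p+q+1$. The frequencies (\ref{double}) become
\begin{equation}\label{five}
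\hat\omega l=\zeta_n\pm\sqrt{L^2-2\nu v\zeta_n+v^2\zeta_n^2}~,\qquad
\zeta_n=\frac{\frac12s_n(1+3\delta)-i\lambda_n}{1-v^2}~,
\end{equation}
with $L=2,3,\dots$ and $\nu=-L+2,-L+4,\dots,L-2$. The remaining frequencies
(\ref{single}) are $\hat\omega l=\zeta_n+s_n(L\mp v\zeta_n)$, with $\nu=\pm L$ and
$L=1,2,\dots$

The metric does not depend on $\delta$, so varying $\delta$ isolates the effect of
the torsion. Let $v\neq0$ and define
\begin{equation}
y=\nu-\frac{s_nv(1+3\delta)}{2(1-v^2)}~,\qquad y_0=\frac{|v|\lambda_n}{1-v^2}~.
\end{equation}
The radicand in (\ref{five}) is $(y+i\,{\rm sgn}(v)\,y_0)^2+Q^2$. Let $P$ and $Y$
be the absolute values of the real and imaginary parts of its square root. Then
$P^2-Y^2=y^2-y_0^2+Q^2$ and $PY=|y|y_0$. Eliminating $P$, we find
\begin{equation}\label{damp}
-l\,{\rm Im}\,\hat\omega=\frac{\lambda_n}{1-v^2}\pm Y~,\qquad
(y_0^2-Y^2)(y^2+Y^2)=Q^2Y^2~.
\end{equation}
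For $y\neq0$ this forces $0<Y<y_0$ and $y^2=Y^2[Q^2/(y_0^2-Y^2)-1]$. The last
expression is strictly increasing in $Y$ wherever it is positive. Hence $Y$
increases strictly with $|y|$, from $[\max(y_0^2-Q^2,0)]^{1/2}$ at $y=0$ towards
$y_0$ as $|y|\to\infty$.

Since $y$ is a nonconstant affine function of $\delta$, \emph{for any nonzero
rotation the damping of every mode (\ref{five}) depends on the torsion}. As
$|\delta|\to\infty$ the two modes of each pair approach opposite edges of the
strip (\ref{strip}). If $y=0$ and $y_0=Q$, the two roots coincide. The block of
$\mathcal D_\omega$ has nonzero off-diagonal entries, so the two eigenspinors
coincide as well, and (\ref{main}) has an exceptional point.

\subsection{Five-dimensional static black hole}

Torsion can also change the damping on the static metric studied in \cite{BGV},
provided that the contorsion depends on $r$. Take $d=5$, $A=0$, and a global
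vielbein $\tilde e^p$, $p=1,2,3$, on $\Sigma$, for instance on the round $S^3$. In
(\ref{sol}) let
\begin{equation}
K^{mn}=\sum_p\epsilon^{mnp}\,\delta_p(r)\,\tilde e^p~.
\end{equation}
The only new term in (\ref{curv}) is $dr\wedge\partial_rK^{mn}$ in $F^{mn}$. All
components of $F$ and $T$ with an index $0$ vanish, so only the equations
(\ref{eom}) with a free index $0$ need to be checked. A nonzero term must contain
$dr$, and hence $F^{mn}$. In the equation with free indices $(0,m)$ this component
multiplies the radial component of the torsion, which is zero. The two remaining
equations are both proportional to
\begin{equation}
dr\wedge\epsilon_{mnp}\,\partial_rK^{mn}\wedge\Theta^p\;\propto\;
\partial_r(\delta_1\delta_2+\delta_2\delta_3+\delta_3\delta_1)\,
dr\,\tilde e^1\tilde e^2\tilde e^3~.
\end{equation}
So we have a solution whenever
$\delta_1\delta_2+\delta_2\delta_3+\delta_3\delta_1$ is constant. In the isotropic
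case this gives the constant $\delta$ of \cite{CGT}. In general free functions
remain, as is common in this theory \cite{GMMZ}.

The Dirac equation is again (\ref{radial}), with $\mathcal D_\omega$ replaced by
$-i\tilde\gamma^m\tilde\nabla_m+\frac12(\delta_1+\delta_2+\delta_3)$. Let $\xi_0$
be any eigenvalue of $-i\tilde\gamma^m\tilde\nabla_m$, and choose
\begin{equation}
\delta_1=\delta_2=0~,\qquad\delta_3=2(hr-\xi_0)~,
\end{equation}
with $h$ constant. This torsion is smooth at the horizon. Its frame components
tend to constants at infinity, as for the BTZ black hole with torsion
\cite{GHHM}. On the eigenspace of $\xi_0$ the last two terms in (\ref{radial}) add
up to $l(h\sigma^2+m\sigma^1)$. A constant rotation generated by $\sigma^3$
preserves (\ref{bch}) and turns this matrix into $M\sigma^1$, with
$M=l\sqrt{m^2+h^2}$. This is the radial problem of Sec.~III with $X=0$. Removing
the solution that behaves as $\Psi\sim r^M$, we obtain the exact tower
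\begin{equation}\label{tower}
\omega=-\frac{i\sqrt\mu}{l}\Big(n+\frac12+l\sqrt{m^2+h^2}\Big)~,
\qquad n=0,1,2,\dots
\end{equation}
Its damping depends on the torsion parameter $h$, although the metric does not. We
have not solved the other harmonics of this background in closed form.

\section{Conclusions}

We have extended the exact Dirac spectrum of static Chern-Simons black holes to
stationary black holes with torsion in every odd dimension. For any closed base,
any contorsion on it and any 1-form with $|A|<1$, the QNFs are exactly the
eigenvalues of (\ref{main}), and they obey the optimal bounds (\ref{strip}). For
spherical black holes with equal angular velocities the whole spectrum is given by
(\ref{single}) and (\ref{double}). These expressions contain the spherical
Chern-Simons frequencies of \cite{BGV} and the rotating BTZ frequencies of
\cite{BSS} as special cases.

The question raised in \cite{BGV} has an affirmative answer. An $r$-independent
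contorsion on the base of a static black hole never changes the damping, which
explains the result found there. In five dimensions the damping does change if the
black hole rotates, Eq.~(\ref{damp}), or if the contorsion has a suitable radial
profile, Eq.~(\ref{tower}).

Our stability statement concerns the modes of a test Dirac field with the boundary
conditions (\ref{bci}). We have not treated gravitational perturbations, or the
mixed boundary conditions that are possible for $|ml|<1/2$. For unequal angular
velocities, (\ref{main}) and (\ref{strip}) hold, but we have no closed form for
the frequencies. It would be interesting to study that case further, together with
the conserved charges of (\ref{rot}).

\end{document}
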